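\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AF}{\mathbf{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\face}{face}

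\begin{document}

\title[Serre's problem in complexity one]{Serre's problem for torus
actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the normal complex affine varieties with a good torus
action of complexity one on which every algebraic vector bundle is
trivial. The criterion is the vanishing of the first cohomology of
certain explicit bundles on a curve. It extends Gubeladze's theorem on
toric varieties and is valid in every dimension and for every rank.

As an application, we list all factorial varieties of this kind over
which every projective module of finite rank is free.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Vector bundles on affine toric varieties are completely understood.
Quillen \cite{Qu76} and Suslin \cite{Su76} solved Serre's problem by
showing that all bundles on affine space are trivial. Gubeladze
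\cite{Gu88} proved the same for every normal affine toric variety, as
conjectured by Anderson. In this paper we solve Serre's problem for
varieties on which the general torus orbit has codimension one.

Let $X=\spec A$ be a normal affine variety with an effective action of
a torus $T$. We call the action \emph{good} if some one-parameter
subgroup of $T$ gives a grading $A=\bigoplus_{i\geq0}A_i$ with $A_0$
equal to the ground field $k$. Its \emph{complexity} is
$\dim X-\dim T$. The bundles we consider are not assumed to be
equivariant; for the equivariant theory see \cite{DGKM24}.

Murthy asked whether $K_0(X)=\ZZ$ whenever the action is good, see
\cite{Ba73}. This already fails in complexity one: the complex surface
$x^2+y^3+z^7=0$ is a counterexample due to Bloch and Murthy. The
problem is therefore to decide for which $X$ all bundles are trivial.
For surfaces it reduces to the computation of $K_0$ by the cancellation
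theorem of Murthy and Swan \cite{MS76}, and cones over curves were
treated in \cite{Sr82,KS02}. In arbitrary dimension, Corti\~nas,
Haesemeyer, Walker and Weibel \cite{CHWW13} expressed $K_0(X)$ through
the cdh cohomology of differential forms. This concerns stable classes
only, whereas the classical cancellation theorems need the rank to be
about $\dim X$.

A good action of complexity one is described by a polyhedral divisor
$\D$ on a smooth projective curve $Y$. In Section~\ref{sec:prelim} we
attach to each weight $u$ with $\deg\D(u)>0$ a vector bundle $\GG_u$ on
$Y$, which can be read off from the coefficients of $\D$. Our main
result, Theorem~\ref{thm:main}, says that for uncountable $k$
\[
 \text{all vector bundles on $X$ are trivial}
 \quad\Longleftrightarrow\quad
 H^1(Y,\GG_u)=0\ \text{ for all such }u.
\]
The condition is sufficient over every algebraically closed field of
characteristic zero, and we also give the exact criterion over
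$\overline{\QQ}$. Having rational singularities is neither necessary
nor sufficient.

In Section~\ref{sec:forms} we compute $K_0(X)$. For this we evaluate
the formula of \cite{CHWW13} on the toroidal partial desingularization
of $X$, which Liendo and S\"u\ss{} \cite{LS13} used to compute the
higher direct images of the structure sheaf.

In Section~\ref{sec:rows} we prove the auxiliary result on unimodular
rows that is needed to pass from $K_0$ to actual bundles. The argument
is a variant of Gubeladze's pyramidal descent \cite{Gu88,Gu18} and
rests on theorems of Suslin \cite{Su77}. It leaves out rank two, which
we settle in Section~\ref{sec:bundles} with symplectic forms, following
the method of Vaserstein \cite{SV76} and Rao \cite{Ra88}.

Finally, in Section~\ref{sec:factorial} we turn the criterion into a
list for factorial varieties. These are defined by trinomials, and the
answer depends only on the exponents.

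Throughout, $k$ is algebraically closed of characteristic zero, rings
are commutative, and projective modules are finitely generated.

\section{Preliminaries}\label{sec:prelim}

Let $X=\spec A$ be a normal affine variety with a good $T$-action of
complexity one. We write $M$ for the character lattice of $T$ and $N$
for its dual. The weights of $A$ span a pointed cone
$\omega\subseteq M_\QQ$ of full dimension. Its dual cone is denoted by
$\sigma$.

By \cite[Theorems 3.1 and 3.4]{AH06} there are a smooth projective
curve $Y$ and polyhedra $\Delta_y\subseteq N_\QQ$, $y\in Y$, with tail
cone $\sigma$ and almost all equal to $\sigma$, such that
\[
 A=\bigoplus_{u\in\omega\cap M}H^0(Y,\OO(\D(u)))\chi^u,\qquad
 \D(u)=\sum_y h_y(u)\cdot y,\qquad
 h_y(u)=\min_{v\in\Delta_y}\langle u,v\rangle .
\]
Here $\OO(\D(u))$ means $\OO_Y(\lfloor\D(u)\rfloor)$. The polyhedral
divisor $\D$ is \emph{proper}: each $\D(u)$ is semiample, and it has
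positive degree when $u$ is in the interior of $\omega$. We put
\[
 \tX=\mathbf{Spec}_Y\bigoplus_{u\in\omega\cap M}\OO(\D(u))\chi^u .
\]
There are an affine morphism $\pi\colon\tX\to Y$ and a proper
birational morphism $\varphi\colon\tX\to X$.

The variety $\tX$ is toroidal, see \cite[Section 2]{LS13}. Explicitly,
let $t$ be a local coordinate at $y$ and consider the affine toric
variety whose monomials $t^a\chi^u$ are given by the cone
\begin{equation}\label{eq:model}
 \omega_y=\{(u,a)\in\omega\times\QQ\mid a+h_y(u)\geq0\}.
\end{equation}
Over a small neighborhood $U$ of $y$, the variety $\tX$ is the base
change of this toric variety along the \'etale map $t\colon U\to\AF^1$.

For a face $\tau$ of $\omega$, keeping only the summands with
$u\in\tau$ defines closed subvarieties $X_\tau\subseteq X$ and
$\tX_\tau\subseteq\tX$. They are retracts, hence normal. The function
$\deg\D$ is concave and nonnegative, so there are two possibilities.
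If it vanishes on $\tau$, then all weight spaces of $\OO(X_\tau)$ have
dimension at most one and $X_\tau$ is toric. Otherwise it is positive
on the relative interior of $\tau$. In this case $\D|_\tau$ is a proper
polyhedral divisor with associated varieties $X_\tau$ and $\tX_\tau$.
We set
\[
 \omega_+=\{u\in\omega\cap M\mid\deg\D(u)>0\}.
\]

For $u\in\omega_+$, let $L(u)\subseteq M\otimes k$ be the span of the
smallest face of $\omega$ containing $u$. Let $L_y(u)\subseteq L(u)$ be
the span of the smallest cone containing $u$ in the normal fan of
$\Delta_y$. Equivalently, $L_y(u)$ consists of the linear forms which
are constant on the face $\face(\Delta_y,u)$ where $u$ is minimal. We
have $u\in L_y(u)$ for all $y$, and $L_y(u)=L(u)$ for almost all $y$.

\begin{definition}\label{def:G}
For $u\in\omega_+$ we let
\[
 \GG_u\subseteq L(u)\otimes_k\OO(\D(u))
\]
be the subsheaf of those sections whose value at $y$ lies in
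$L_y(u)\otimes\OO(\D(u))|_y$ for every $y$ with $h_y(u)\in\ZZ$. We put
$\EE_u=\GG_u/\bigl(u\otimes\OO(\D(u))\bigr)$.
\end{definition}

A linear form on $L(u)$ with value $1$ at $u$ gives a splitting
\begin{equation}\label{eq:split}
 \GG_u\simeq\OO(\D(u))\oplus\EE_u .
\end{equation}
These sheaves do not change if $\D$ is restricted to a face containing
$u$.

\section{Differential forms and the Grothendieck group}
\label{sec:forms}

For a separated $k$-scheme $W$ of finite type we write
\[
 H^{p,q}(W)=H^q_{\mathrm{cdh}}(W,\Omega^p_{/k}).
\]
This is the hypercohomology of the Du Bois complex
$\underline{\Omega}^p_W$, so it can be computed on a hyperresolution.
Abstract blow-up squares, and in particular closed covers, give long
exact sequences. We refer to \cite{HJ14} for these facts. On a normal
toric variety $\underline{\Omega}^p$ is the sheaf $\Omega^{[p]}$ of
reflexive $p$-forms, see \cite[Section 4]{CHWW09}. This property is
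\'etale local, so it also holds on $\tX$.

If $V$ is smooth and affine, the product of $V$ with a hyperresolution
of $W$ is a hyperresolution of $V\times W$. We obtain a map
$H^{p,q}(V\times W)\to\OO(V)\otimes H^{p,q}(W)$ which computes the
restrictions to all slices $\{v\}\times W$. In particular, if $T$ acts
on $W$, then $H^{p,q}(W)$ is the direct sum of its weight spaces
$H^{p,q}(W)_u$.

\begin{lemma}\label{lem:face}
The weights of $H^{p,q}(X)$ lie in $\omega$. If $\tau$ is a face of
$\omega$ and $u\in\tau\cap M$, then restriction gives an isomorphism
$H^{p,q}(X)_u\simeq H^{p,q}(X_\tau)_u$.
\end{lemma}

\begin{proof}
For $\lambda\in\sigma\cap N$ the action of $\lambda$ extends to a
morphism $\AF^1\times X\to X$. Hence $\lambda(t)^*c$ is polynomial in
$t$ for every class $c$. It follows that $\langle u,\lambda\rangle\geq0$
for all weights $u$, and that $\lambda(0)^*$ is the projection onto the
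weights in $\lambda^\perp$. If $\tau=\omega\cap\lambda^\perp$, then
$\lambda(0)$ is the retraction of $X$ onto $X_\tau$. So restriction
identifies the image of $\lambda(0)^*$ with $H^{p,q}(X_\tau)$.
\end{proof}

\begin{lemma}\label{lem:interior}
If $u\in M$ is in the interior of $\omega$, then
\[
 H^{p,q}(X)_u\simeq H^q\bigl(Y,(\pi_*\Omega^{[p]}_{\tX})_u\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z$ and $\widetilde Z$ be the unions of the $X_\tau$ and of the
$\tX_\tau$ over all proper faces $\tau$. The ideal of $Z$ is spanned by
the homogeneous elements whose weight is in the interior of $\omega$.
Since the values of $\D$ are semiample, $\varphi^{-1}(Z)=\widetilde Z$
as sets.

Let $a=f\chi^w\neq0$ be such an element. The effective divisor
$\operatorname{div}f+\D(w)$ has positive degree, and $a$ vanishes on
the fibers of $\pi$ over its support. Thus $\{a\neq0\}\subseteq\tX$ is
a principal open subset of the preimage of an affine curve. It is
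therefore affine, with coordinate ring $A[1/a]$. This shows that
$\varphi$ is an isomorphism over $X\setminus Z$.

For a proper face $\tau=\omega\cap\lambda^\perp$, the subgroup
$\lambda$ acts trivially on $X_\tau$ and $\tX_\tau$, while
$\langle u,\lambda\rangle>0$. So $u$ is not a weight of their
cohomology. Intersections of faces are faces, hence the sequences for
closed covers give $H^{p,*}(Z)_u=H^{p,*}(\widetilde Z)_u=0$. The
blow-up sequence now gives $H^{p,q}(X)_u\simeq H^{p,q}(\tX)_u$. The
lemma follows because $\tX$ is toroidal and $\pi$ is affine.
\end{proof}

\begin{proposition}\label{prop:forms}
We have $H^{p,q}(X)=0$ for all $p$ and all $q\geq2$, and
\[
 H^{0,1}(X)\simeq\bigoplus_{u\in\omega_+}H^1(Y,\OO(\D(u))),\qquad
 H^{1,1}(X)\simeq\bigoplus_{u\in\omega_+}H^1(Y,\GG_u).
\]
The differential $d\colon H^{0,1}(X)\to H^{1,1}(X)$ is injective with
cokernel $\bigoplus_{u\in\omega_+}H^1(Y,\EE_u)$.
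\end{proposition}

\begin{proof}
Fix $u\in\omega\cap M$. By Lemma~\ref{lem:face} we may replace $X$ by
$X_\tau$, where $\tau$ is the smallest face containing $u$. If
$\deg\D(u)=0$, this is an affine toric variety and $H^{p,q}$ vanishes
for $q>0$. So we may assume that $u$ is in the interior of $\omega$.
Since $Y$ is a curve, Lemma~\ref{lem:interior} gives the assertions for
$q\geq2$ and for $p=0$.

Let $\FF_u=(\pi_*\Omega^{[1]}_{\tX})_u$. A rational $1$-form of weight
$u$ can be written as
\[
 \chi^u\Bigl(\alpha+\sum_j f_j\,d\log\chi^{m_j}\Bigr),\qquad
 \alpha\in\Omega^1_{k(Y)/k},\quad f_j\in k(Y),\quad m_j\in M .
\]
Sending it to $\sum_j m_j\otimes f_j$ is $\OO_Y$-linear. We claim that
this gives an exact sequence
\begin{equation}\label{eq:FG}
 0\longrightarrow\Omega^1_Y(\lceil\D(u)\rceil)\longrightarrow\FF_u
 \longrightarrow\GG_u\longrightarrow0 .
\end{equation}

We check this at $y$ on the toric model \eqref{eq:model}. By
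\cite[\S4]{Da78}, the reflexive $1$-forms of weight $(u,a)\in\omega_y$
are the forms $t^a\chi^u(d\log\chi^m+c\,dt/t)$ with $(m,c)$ in the
$k$-span of the smallest face of $\omega_y$ containing $(u,a)$. There
are no forms with weight outside $\omega_y$. If $a>-h_y(u)$, then
$(m,c)$ is arbitrary. The case $a=-h_y(u)$ occurs only if
$h_y(u)\in\ZZ$, and then the condition is
\[
 c+\langle m,v\rangle=0\qquad\text{for all }v\in\face(\Delta_y,u).
\]
This says that $m\in L_y(u)$ and that $c$ is determined by $m$. Hence
the image of $\FF_u$ is $\GG_u$. The kernel is generated by the forms
$\chi^ut^{a-1}dt$ with $a>-h_y(u)$, that is, with
$a-1\geq-\lceil h_y(u)\rceil$. This proves \eqref{eq:FG}.

As $\deg\lceil\D(u)\rceil>0$, the first sheaf in \eqref{eq:FG} has no
$H^1$. So $H^1(Y,\FF_u)\simeq H^1(Y,\GG_u)$. Finally, $d(f\chi^u)$ is
sent to $u\otimes f$, and the last assertion follows from
\eqref{eq:split}.
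\end{proof}

We write $K_0(X)=\ZZ\oplus\tK_0(X)$. Since $A$ is normal and positively
graded with $A_0=k$, \cite[Theorem 1.2]{CHWW13} states that
\begin{equation}\label{eq:CHWW}
 \tK_0(X)\simeq\bigoplus_{i=1}^{\dim X-1}
 H^i_{\mathrm{cdh}}(X,\Omega^i_{/\QQ})\big/
 d\,H^i_{\mathrm{cdh}}(X,\Omega^{i-1}_{/\QQ}).
\end{equation}
Note that the differentials here are taken over $\QQ$.

\begin{theorem}\label{thm:K0}
There is an exact sequence
\[
 H^{1,0}(X)\to
 \Omega^1_{k/\QQ}\otimes_k\bigoplus_{u\in\omega_+}H^1(Y,\OO(\D(u)))
 \to\tK_0(X)\to\bigoplus_{u\in\omega_+}H^1(Y,\EE_u)\to0,
\]
in which the first map is $k$-linear.
\end{theorem}

\begin{proof}
The cdh sheaf $\Omega^i_{/\QQ}$ has a finite filtration with quotients
$\Omega^j_{k/\QQ}\otimes_k\Omega^{i-j}_{/k}$, since this is so on
smooth varieties. By Proposition~\ref{prop:forms} the terms with
$i\geq2$ in \eqref{eq:CHWW} vanish, and we have an exact sequence
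\[
 H^{1,0}(X)\to\Omega^1_{k/\QQ}\otimes_kH^{0,1}(X)\to
 H^1_{\mathrm{cdh}}(X,\Omega^1_{/\QQ})\to H^{1,1}(X)\to0 .
\]
By the same proposition, the subgroup $dH^{0,1}(X)$ of the third term
maps injectively to the fourth. Dividing both by it gives the result.
\end{proof}

\section{Unimodular rows}\label{sec:rows}

In this section we prepare the passage from stably free to free
modules. For a ring $R$, let $\Um_n(R)$ be the set of unimodular rows
of length $n$, and let $E_n(R)$ be the group generated by the
elementary matrices. Two rows are \emph{equivalent} if they lie in the
same $E_n(R)$-orbit. A row is \emph{trivial} if it is equivalent to
$e_1=(1,0,\ldots,0)$. A row with an invertible entry is trivial. A row
which is trivial modulo an ideal $I$ is equivalent to one that is
congruent to $e_1$ modulo $I$, because elementary matrices lift.

We fix $n\geq4$ and use the following known results.
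\begin{enumerate}[(E1)]
\item If $R$ is noetherian of dimension at most two, then every row in
 $\Um_n(R[x_1,\ldots,x_i,z_1^{\pm1},\ldots,z_j^{\pm1}])$ is trivial
 \cite[Theorem 7.2]{Su77}.
\item Let $g\in\GL_n(R[z^{-1}])$ and $h\in\GL_n(R[z])$ with $h(0)=1$.
 If $gh\in E_n(R[z^{\pm1}])$, then $h\in E_n(R[z])$
 \cite[Theorems 3.1 and 5.1]{Su77}.
\item Let $R'\subseteq R$ be domains and $0\neq f\in R'$ with
 $R=R'+fR$. Then $E_n(R[1/f])=E_n(R'[1/f])\cdot E_n(R)$
 \cite[Lemma 2.4]{Vo81}.
\end{enumerate}

The induction below passes through rings which are not normal, so in
this section $A$ denotes an arbitrary $k$-algebra graded by a lattice.
If $A$ is a domain, $F(A)$ is the field of quotients of homogeneous
elements of equal degree. We say that a finitely generated $A$ has
\emph{complexity at most one} if
$\operatorname{trdeg}_kF(A/\mathfrak p)\leq1$ for every minimal prime
$\mathfrak p$. This property passes to quotients by homogeneous ideals.
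Indeed, if $\mathfrak q$ is a homogeneous prime of a domain $A$, then
$F(A/\mathfrak q)$ is the residue field of a local subring of $F(A)$.

The letter $\Lambda$ stands for a Laurent polynomial ring over $k$ in
finitely many variables, and the subscript $\Lambda$ means
$\otimes_k\Lambda$.

\begin{lemma}\label{lem:patch}
Let $A$ be a domain and $B=k\oplus I$ a subalgebra, with $I$ an ideal
of $B$. Assume that every element of $A/B$ is killed by a power of $I$.
Let $v\in\Um_n(A_\Lambda)$ be trivial over $A_\Lambda[1/f]$ for some
$f\in1+I_\Lambda$. Then $v$ is equivalent over $A_\Lambda$ to a row
$w\in\Um_n(B_\Lambda)$ with $w\equiv e_1\bmod I_\Lambda$.
\end{lemma}

\begin{proof}
Multiplication by $f$ is bijective on $A_\Lambda/B_\Lambda$. Hence
$B_\Lambda/(f)\simeq A_\Lambda/(f)$ and
$A_\Lambda\cap B_\Lambda[1/f]=B_\Lambda$. By (E3) we can write
$v=e_1\beta\alpha$ with $\beta\in E_n(B_\Lambda[1/f])$ and
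$\alpha\in E_n(A_\Lambda)$. The row $w=v\alpha^{-1}=e_1\beta$ has
entries in $B_\Lambda$. It is unimodular over $B_\Lambda[1/f]$ and over
$B_\Lambda/(f)$, hence over $B_\Lambda$. Its image over
$B_\Lambda/I_\Lambda=\Lambda$ is trivial by (E1), so the congruence can
be arranged.
\end{proof}

The next lemma is a form of Horrocks' theorem.

\begin{lemma}\label{lem:horrocks}
Let $A$ be a domain and $B=k\oplus I$ a graded subalgebra, with $I$ a
homogeneous ideal of $B$. Let $0\neq s\in A$ be homogeneous of nonzero
degree. Assume that $v\in\Um_n(B[s]_\Lambda)$ is congruent to $e_1$
modulo $IB[s]_\Lambda$ and is trivial over $B[s^{\pm1}]_\Lambda$. Then
$v$ is trivial over $A_\Lambda[1/f]$ for some $f\in1+I_\Lambda$.
\end{lemma}

\begin{proof}
Let $z$ be a variable. We first find
$\varepsilon\in E_n(B_\Lambda[z^{\pm1}])$ with
\[
 v=e_1\varepsilon(s),\qquad
 \varepsilon\equiv1\bmod I_\Lambda[z^{\pm1}].
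\]
The first condition is obtained by lifting elementary matrices. The
ring $B[s^{\pm1}]/IB[s^{\pm1}]$ is a quotient of $k[z^{\pm1}]$ by a
homogeneous ideal, so it is $0$ or $k[z^{\pm1}]$. In the first case all
the elementary factors have lifts congruent to $1$. In the second case
let $\varepsilon_0\in E_n(\Lambda[z^{\pm1}])$ be the reduction of
$\varepsilon$ modulo $I$. It fixes $e_1$, and we replace $\varepsilon$
by $\varepsilon_0^{-1}\varepsilon$.

Let $R=(1+I_\Lambda)^{-1}B_\Lambda$. The ideal $IR$ lies in the
Jacobson radical. The vector bundle on $\PP^1_R$ with transition matrix
$\varepsilon$ is trivial modulo $I$. By cohomology and base change it
is the pullback of a projective $R$-module, and this module is free by
Nakayama's lemma. Thus $\varepsilon=gh$ with $g\in\GL_n(R[z^{-1}])$ and
$h\in\GL_n(R[z])$, and we may assume that $h(0)=1$. Modulo $I$ the
matrices $g$ and $h$ are inverse to each other, hence constant, hence
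equal to $1$. By (E2) we have $h\in E_n(R[z])$.

So $v$ is equivalent over $R[s]$ to $vh(s)^{-1}=e_1g(s)$. The first
entry of this row is $1+x$ with
\[
 x\in IR[s]\cap IR[s^{-1}].
\]
For large $l$ the module $P=\sum_{|i|\leq l}Rs^i$ satisfies
$xP\subseteq IP$. Therefore $x$ is a root of a monic polynomial whose
other coefficients lie in $IR$. Evaluating this polynomial at $-1$
shows that $1+x$ divides a unit of $R$ in $R[x]$. Hence $v$ is trivial
over $R[s]\subseteq(1+I_\Lambda)^{-1}A_\Lambda$.
\end{proof}

\begin{proposition}\label{prop:rows}
Let $A$ be finitely generated of complexity at most one. Then every row
in $\Um_n(A_\Lambda)$, $n\geq4$, is trivial.
\end{proposition}

\begin{proof}
We use induction on $\dim A$, for all gradings and all $\Lambda$ at
once. By (E1) we may assume that $\dim A\geq3$. Let
$v\in\Um_n(A_\Lambda)$. In Steps 1 to 3 we assume that $A$ is a domain.
We let $M$ be the group generated by its weight monoid $\Gamma$. Its
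rank $d$ is at least two.

We shall use the induction hypothesis in the following form.
\begin{itemize}
\item[$(*)$] Let $0\neq s\in A$ be homogeneous, with degree primitive
 in $M$. Let $A'\subseteq A[1/s]$ be a graded subalgebra containing
 $s^{\pm1}$. Then every row in $\Um_n(A'_\Lambda)$ is trivial.
\end{itemize}
To see this we may assume that $A'$ is finitely generated. Write
$M=M'\oplus\ZZ\deg s$. Then $A'$ is the Laurent polynomial ring in $s$
over $\bigoplus_{u\in M'}A'_u\simeq A'/(s-1)$. This algebra has
complexity at most one and smaller dimension than $A$, and we absorb
$s$ into $\Lambda$.

\smallskip
\emph{Step 1: a birational polynomial subring.}
Choose generators $f_1/f_0,\ldots,f_p/f_0$ of the field $F(A)$, with
all $f_i\in A$ homogeneous of the same degree $u_0$. There is a basis
$u_1,\ldots,u_d$ of $M$ contained in $u_0+\Gamma$. Indeed, $\Gamma$
contains a translate of $M\cap\QQ_{\geq0}\Gamma$. Take a basis
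$m_1,\ldots,m_d$ with $m_1$ in the interior of $\QQ_{\geq0}\Gamma$.
Then for large $l$ we can use
\[
 m_2+(l+1)m_1,\quad m_2+lm_1,\quad\ldots,\quad m_d+lm_1 .
\]
After multiplying all $f_i$ by a common factor, we may assume that they
have degree $u_1$. Put $x_1=f_0$ and choose $0\neq x_i\in A_{u_i}$ for
$i\geq2$. Then
\[
 C=k[f_0,\ldots,f_p][x_2,\ldots,x_d]
\]
is a polynomial ring over a ring of dimension at most two, and every
homogeneous element of $A$ is a quotient of homogeneous elements of
$C$.

Let $t_1,\ldots,t_m$ be nonzero homogeneous generators of $A$. Choose a
homogeneous $0\neq b\in x_1x_2C$ with $bt_i\in C$ for all $i$. If $b$
is a unit of $A$, then so is $x_2$ and $(*)$ applies to $A$. So assume
that $bA\neq A$. By induction $v$ is trivial modulo $b$. We may thus
assume that its first entry is
\[
 v_1=1+\sum_\alpha\lambda_\alpha\,bt^\alpha,\qquad
 \lambda_\alpha\in\Lambda,
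\]
where $\alpha$ runs through a finite set of multi-indices.

\smallskip
\emph{Step 2: a chain of subalgebras.}
We choose an integer $l$ larger than all $|\alpha|$ and elements
$c_i\in\{x_1,x_2\}$ such that each $s_i=c_it_i^l$ has primitive degree.
To do so, write $\deg t_i=\sum_ja_ju_j$. If $a_2=\dots=a_d=0$ we take
$c_i=x_2$. Otherwise we take $c_i=x_1$ and require $l$ to be divisible
by $\gcd(a_2,\ldots,a_d)$. For $0\leq i\leq m$ put
\[
 I_i=b\,C[s_1,\ldots,s_i],\qquad B_i=k\oplus I_i .
\]
For $a\in A$ we have $b^ja\in C$ for some $j$, and then
$I_i^{j+1}a\subseteq I_i$. So Lemma~\ref{lem:patch} applies to each
$B_i$. We say that $v$ \emph{descends to} $B_i$ if the conclusion of
that lemma holds.

Since $l>|\alpha|$ and $b\in x_1x_2C$, we have
\[
 (bt^\alpha)^l=(b^l/c^\alpha)\,s^\alpha\in I_m .
\]
So the elements $bt^\alpha$ generate a finite algebra $B'$ over
$(B_m)_\Lambda$, and $v_1-1$ is nilpotent modulo $I_mB'$. After
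inverting $1+(I_m)_\Lambda$, the ideal $I_mB'$ lies in the Jacobson
radical and $v_1$ becomes a unit. By Lemma~\ref{lem:patch}, $v$
descends to $B_m$.

\smallskip
\emph{Step 3: descent.}
Assume that $v$ descends to $B_i$ with $i\geq1$, and let $w$ be the
resulting row. We have $B_i\subseteq B_{i-1}[s_i]$ and
$I_i=I_{i-1}B_{i-1}[s_i]$. By $(*)$, the row $w$ is trivial over
$B_{i-1}[s_i^{\pm1}]_\Lambda$. Lemmas~\ref{lem:horrocks}
and~\ref{lem:patch} show that $v$ descends to $B_{i-1}$. Hence $v$
descends to $B_0\subseteq C$, and it is trivial by (E1). This finishes
the case of a domain.

\smallskip
\emph{Step 4: the general case.}
We may assume that $A$ is reduced and that $\spec A$ is connected. We
use induction on the number of minimal primes, and assume that there
are at least two. Let $\mathfrak p$ be one of them and $J$ the
intersection of the others. We may assume that
$v\equiv e_1\bmod J_\Lambda$.

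Then $v$ is unimodular over $(k+J)_\Lambda$. Indeed, the ideal
generated by its entries in this ring contains
$\sum_iv_iJ_\Lambda=J_\Lambda$ and $v_1\in1+J_\Lambda$. We have
$J\cap\mathfrak p=0$, and $J+\mathfrak p\neq A$ by connectedness. So
$k+J$ embeds into $A/\mathfrak p$. Thus $v\in\Um_n(A'_\Lambda)$ for a
finitely generated graded domain $A'\subseteq A$ of complexity at most
one, with $\dim A'\leq\dim A$. This case has been treated above.
\end{proof}

\section{Triviality of vector bundles}\label{sec:bundles}

We return to the notation of Section~\ref{sec:prelim}.

\begin{proposition}\label{prop:unstable}
If $K_0(X)=\ZZ$, then every vector bundle on $X$ is trivial.
\end{proposition}

\begin{proof}
Let $P$ be a projective $A$-module. It is stably free, so its
determinant is trivial. This settles rank one. If the rank is at least
three, Proposition~\ref{prop:rows} allows us to cancel the free
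summands one at a time.

Let $P$ have rank two. A trivialization of $\det P$ is a symplectic
form on $P$. Let $W^-$ denote the Witt group of symplectic modules. By
Karoubi's theorem, $W^-(R)\to W^-(R[z])$ is an isomorphism for every
ring $R$ in which $2$ is invertible, see \cite{Oj84}. So the
evaluations at $0$ and $1$ induce the same map $W^-(A[z])\to W^-(A)$.
We compose them with the homomorphism $\sum a_i\mapsto\sum a_iz^i$
given by a positive grading. It follows that the identity of $W^-(A)$
factors through $W^-(k)=0$.

Thus $P$ is stably hyperbolic. Since all projective modules are stably
free, there is an isometry
\[
 P\perp\mathbf H^m\simeq\mathbf H^{m+1},
\]
where $\mathbf H$ is the hyperbolic plane on $A^2$. Assume that
$m\geq1$, and let $v\in\mathbf H^{m+1}=A^{2m+2}$ be the image of the
first basis vector of the last plane on the left. Then
$v^\perp/Av\simeq P\perp\mathbf H^{m-1}$. By
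Proposition~\ref{prop:rows} we have $v\in e_1E_{2m+2}(A)$.
Vaserstein's lemma \cite[Lemma 5.5]{SV76} states that
\[
 e_1E_{2j}(R)=e_1\bigl(E_{2j}(R)\cap\Sp_{2j}(R)\bigr)
\]
for every ring $R$ and every $j$. So an isometry takes $v$ to $e_1$,
and $P\perp\mathbf H^{m-1}\simeq\mathbf H^m$. Repeating this we obtain
$P\simeq\mathbf H$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a normal affine variety with a good torus action of
complexity one, given by a polyhedral divisor $\D$ on $Y$. Consider the
following conditions.
\begin{enumerate}[$(i)$]
\item Every algebraic vector bundle on $X$ is trivial.
\item $H^1(Y,\GG_u)=0$ for all $u\in\omega_+$.
\item $H^1(Y,\EE_u)=0$ for all $u\in\omega_+$.
\end{enumerate}
Then $(ii)\Rightarrow(i)\Rightarrow(iii)$. If $k$ is uncountable, for
instance $k=\CC$, then $(i)$ is equivalent to $(ii)$. If
$k=\overline{\QQ}$, then $(i)$ is equivalent to $(iii)$.
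\end{theorem}

\begin{proof}
By Proposition~\ref{prop:unstable}, $(i)$ is equivalent to
$\tK_0(X)=0$. The two implications follow from Theorem~\ref{thm:K0} and
\eqref{eq:split}. If $k=\overline{\QQ}$, then $\Omega^1_{k/\QQ}=0$ and
$\tK_0(X)\simeq\bigoplus_uH^1(Y,\EE_u)$.

Let $k$ be uncountable and assume $(i)$. Then the first map in
Theorem~\ref{thm:K0} is surjective. Its source is a finitely generated
$A$-module, so it has countable dimension over $k$. On the other hand
$\Omega^1_{k/\QQ}$ has uncountable dimension. Hence
$H^1(Y,\OO(\D(u)))=0$ for all $u\in\omega_+$. Together with $(iii)$
this gives $(ii)$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:forms}, condition $(ii)$ says that
$\underline{\Omega}^0_X$ and $\underline{\Omega}^1_X$ have no higher
cohomology sheaves. In the terminology of \cite{SVV23}, $X$ has
pre-$1$-Du Bois singularities.
\end{remark}

\begin{corollary}\label{cor:poly}
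Let $k$ be uncountable and $m\geq0$. All vector bundles on
$X\times\AF^m$ are trivial if and only if all vector bundles on $X$ are
trivial.
\end{corollary}

\begin{proof}
The action of $T\times(k^*)^m$ is good of complexity one. The weight
cone is $\omega\times\QQ^m_{\geq0}$, and the divisor at a weight
$(u,a)$ is $\D(u)$. The bundle $\GG_{(u,a)}$ is the direct sum of
$\GG_u$ and of copies of $\OO(\D(u))$. Now apply \eqref{eq:split}.
\end{proof}

\begin{example}
Let $D$ be an integral divisor of positive degree on $Y$. Take
$\omega=\QQ_{\geq0}^{m+1}$ and $\D(u)=(u_0+\dots+u_m)D$. Then $X$ is
the cone over $Y\times\PP^m$ with respect to $\OO(D)\boxtimes\OO(1)$,
and $\GG_u$ is a sum of copies of $\OO(\D(u))$. So over $\CC$ all
vector bundles on $X$ are trivial if and only if $H^1(Y,\OO(jD))=0$ for
all $j\geq1$. This holds if $\deg D>2g(Y)-2$, although for $g(Y)>0$ the
singularity is not rational.
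\end{example}

\begin{example}
Let $X$ be the threefold $x_1x_2=f(x_3,x_4)$, where $f$ is a binary
form of degree $d\geq2$ with distinct zeros $y_1,\ldots,y_d\in\PP^1$.
This is a compound Du Val singularity, hence rational. We give the four
variables the weights $(1,0)$, $(-1,d)$, $(0,1)$, $(0,1)$. Then
\[
 \D(a,j)=j\cdot[\infty]+\min(0,a)\cdot(y_1+\dots+y_d).
\]
All groups $H^1(\PP^1,\OO(\D(u)))$ vanish, and so does
$H^1(\PP^1,\EE_{(a,j)})$ for $a\neq0$. For $j\geq1$ we have
$\EE_{(0,j)}\simeq\OO(j-d)$. By Theorem~\ref{thm:K0},
$\tK_0(X)\simeq k^{(d-1)(d-2)/2}$. So there are nontrivial bundles
exactly when $d\geq3$.
\end{example}

\section{Factorial varieties}\label{sec:factorial}

In this section $k$ is uncountable. Let $X=\spec A$ be factorial, with
a good action of complexity one. By \cite[Theorem 1.9]{HHS11}, see also
\cite[Section 6]{LS13}, $A$ is either a polynomial ring over $k$ or a
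polynomial ring over
\begin{equation}\label{eq:trinomial}
 R=k[T_{ij}\mid1\leq i\leq s,\ 1\leq j\leq r_i]\big/
 \bigl(T_i^{l_i}+T_2^{l_2}-z_iT_1^{l_1}\mid3\leq i\leq s\bigr).
\end{equation}
Here $T_i^{l_i}=\prod_jT_{ij}^{l_{ij}}$ with $l_{ij}\geq1$, the
$z_i\in k^*$ are distinct, and the numbers
$\gcd(l_{i1},\ldots,l_{ir_i})$ are pairwise coprime. Linear monomials
can be eliminated, so we may assume that $s\geq3$ and that each
$T_i^{l_i}$ has degree at least two. We put $m_i=\max_jl_{ij}$.

\begin{lemma}\label{lem:numerical}
All projective $R$-modules are free if and only if
\[
 \sum_{i=1}^s\Bigl(1-\frac1{m_i}\Bigr)\leq2
 \qquad\text{and}\qquad
 \sum_{i\neq p}\Bigl(1-\frac1{m_i}\Bigr)\leq1
 \quad\text{for every $p$ with $r_p\geq2$.}
\]
\end{lemma}

\begin{proof}
The ring $R$ is graded by the quotient $M$ of $\bigoplus_i\ZZ^{r_i}$ by
the differences $l_i-l_1$. This is a lattice by the coprimality
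assumption. Choose a linear section $u\mapsto a=(a_{ij})$ of the
quotient map. The monomials $T_i^{l_i}$ span a pencil and determine
distinct points $y_i\in\PP^1$. Put
\[
 h_i(u)=\min_j\frac{a_{ij}}{l_{ij}},\qquad
 \D(u)=\sum_ih_i(u)\cdot y_i,\qquad
 e(u)=\sum_i\lfloor h_i(u)\rfloor .
\]
The monomials of weight $u$ are the $T^a\prod_i(T_i^{l_i})^{c_i}$ with
$\sum c_i=0$ and $c_i\geq-\lfloor h_i(u)\rfloor$. They span
$T^aH^0(\PP^1,\OO(\D(u)))$. So $\D$ is the polyhedral divisor of $R$.
The weight cone is given by $\sum h_i\geq0$, and $\omega_+$ consists of
the lattice points in its interior.

Let $u\in\omega_+$, and let $J_i$ be the set of indices $j$ at which
the minimum $h_i(u)$ is attained. The subspace $L_{y_i}(u)$ is defined
by the $|J_i|-1$ equations saying that the forms $a_{ij}/l_{ij}$,
$j\in J_i$, agree. These equations, taken for all $i$ together, are
linearly independent. Completing them to a coordinate system on
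$M\otimes k$ gives
\[
 \GG_u\simeq\OO(e(u))^{\oplus b_0}\oplus\OO(e(u)-1)^{\oplus b_1},
 \qquad b_1=\sum_{h_i(u)\in\ZZ}(|J_i|-1),\quad b_0\geq1 .
\]
Thus $H^1(\PP^1,\GG_u)=0$ if and only if $e(u)\geq-1$ and, in case
$b_1>0$, also $e(u)\geq0$.

Let $\delta(u)$ be the sum of the fractional parts of the $h_i(u)$.
Then $e(u)>-\delta(u)$, and the $i$-th fractional part is at most
$1-1/m_i$. If $b_1>0$, then $h_p(u)\in\ZZ$ for some $p$ with
$r_p\geq2$. So the stated inequalities imply the vanishing for all $u$.

Conversely, the fractional parts, the sets $J_i$, and the number $e(u)$
can be computed from any exponent vector $a$ of weight $u$. We can
choose $a$ so that the $i$-th fractional part is $1-1/m_i$ for every
$i$. Adding a multiple of $l_1$, we achieve $0<\deg\D(u)\leq1$. Then
$e(u)=1-\lceil\delta(u)\rceil$, which is at most $-2$ if the first
inequality fails. If the second one fails for $p$, we make the same
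choice except that we start with $a_{pj}=0$ for all $j$. Then $b_1>0$
and $e(u)\leq-1$. The lemma now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:factorial}
Let $X$ be a factorial affine variety with a good torus action of
complexity one, other than an affine space, and let $R$ be as in
\eqref{eq:trinomial}. All vector bundles on $X$ are trivial if and only
if one of the following holds.
\begin{enumerate}[$(i)$]
\item At most one of the monomials $T_i^{l_i}$ is not squarefree.
\item All exponents are at most $2$, and either $s=3$ or at most two of
 the monomials are not squarefree.
\item $R$ is the ring of the $E_8$ singularity $x^2+y^3+z^5=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:poly} it suffices to solve the inequalities of
Lemma~\ref{lem:numerical}. They hold in the three listed cases.
Conversely, assume that they hold.

If all $r_i$ equal $1$, then the $m_i\geq2$ are pairwise coprime. The
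first inequality leaves only $s=3$ and the triple $(2,3,5)$.

If some $T_p^{l_p}$ is squarefree, then $m_p=1$ and $r_p\geq2$. The
second inequality becomes $\sum_i(1-1/m_i)\leq1$. So at most one $m_i$
exceeds $1$, or exactly two do and both are equal to $2$.

In the remaining case all $m_i$ are at least $2$ and $r_p\geq2$ for
some $p$. The second inequality forces $s=3$ and $m_i=2$ for
$i\neq p$. By coprimality, the two monomials with $i\neq p$ are not
both squares of variables. So one of them contains at least two
variables, and the second inequality for its index gives $m_p=2$.
\end{proof}

\begin{example}
All vector bundles are trivial on the hypersurfaces
\[
 x_1x_2+x_3x_4+x_5^q=0\qquad\text{and}\qquad
 x_1\cdots x_a+y_1\cdots y_b+z_1\cdots z_c=0,
\]
for all $q,a,b,c\geq2$. In contrast, for coprime $p,q\geq2$ the
factorial threefold $x_1x_2+x_3^p+x_4^q=0$ carries a bundle which is
not even stably trivial.
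\end{example}

\end{document}
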